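\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{\mathcal N_{\rm bh}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tW}{\widetilde W}
\def\avint{\mathchoice{-\!\!\!\!\!\!}{-\!\!\!\!\!}{-\!\!\!\!}{-\!\!\!\!}\int}
\def\pf{\noindent{\bf Proof.\quad}}
\def\endpf{\hfill$\Box$\medskip}

\begin{document}
\title{Sharp thresholds for $\epsilon$-regularity\\ of the heat flow of biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a weak solution of the heat flow of biharmonic maps from a domain of dimension $n\ge4$ into an arbitrary closed manifold $N\subset\R^{L+1}$, and suppose that its time-averaged spatial mean oscillation $\Theta$ is small. We prove that $u$ is smooth if $\nabla u\in L^q$ for some $q>4$ and $\Theta\le c(q-4)^{1/3}$, or if $\Theta\|\nabla^2u\|_{M^{2,4}}^2\le c$. For $n\ge5$, both thresholds are optimal up to the value of $c$ for every ellipsoid that is not round. If $N$ is a sphere or another homogeneous submanifold, or if $n=4$, then smallness of $\Theta$ alone suffices. No smallness of $\partial_tu$ is assumed. The main tool is a Kato--Bochner inequality for the tension field in which the cubic terms are absorbed.
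\end{abstract}

\section{Introduction}

Let $n\ge4$, let $\Omega\subset\R^n$ be a bounded smooth domain, and let $N\subset\R^{L+1}$ be a smooth closed submanifold. Write $\Pi(y)$ for the orthogonal projection onto $T_yN$ and $A=\nabla\Pi$ for the second fundamental form. The critical points of $E_2(u)=\int_\Omega|\Delta u|^2$ in $W^{2,2}(\Omega,N)$ are the (extrinsic) biharmonic maps. Their heat flow is
\begin{equation}\label{flow}
\partial_tu+\Delta^2u=\Nb[u]:=\Delta\big(A(u)(\nabla u,\nabla u)\big)
+2\dv\big(\nabla(\Pi(u))\Delta u\big)-\Delta(\Pi(u))\Delta u .
\end{equation}
As in \cite{HHW}, a weak solution is an $N$-valued distributional solution of class $W^{1,2}_2$, that is, with $\partial_tu,\nabla^2u\in L^2$.

For biharmonic maps, $\epsilon$-regularity is due to Chang-Wang-Yang \cite{CWY} when $N$ is a sphere and to Wang \cite{W1} in general; see also Lamm-Rivi\`ere \cite{LR} and Struwe \cite{St}. Angelsberg-Pumberger \cite{AP} showed that, for polyharmonic maps with higher integrability, a Gagliardo-Nirenberg inequality can replace the moving frames. Inequalities of this kind with a BMO term were proved by Strzelecki \cite{Sz2}. For harmonic maps into spheres a small BMO norm suffices, even slightly below the energy class (Moser \cite{M}). For the flow, Gastel \cite{G} constructed global weak solutions when $n=4$, Rupflin \cite{R} studied their uniqueness, and Wang \cite{W3} proved well-posedness for initial data of small BMO norm.

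Our starting point is the theorem of Hineman-Huang-Wang \cite[Theorem 1.1]{HHW}. It says that a weak solution into $\mathbb S^L$ is smooth if
\begin{equation}\label{HHWcond}
\|\nabla^2u\|_{M^{p,2p}}+\|\partial_tu\|_{M^{p,4p}}\le\epsilon_p
\quad\mbox{for some }\tfrac32<p\le2 .
\end{equation}
They asked whether this holds for every $N$ when $p=2$. Condition (\ref{HHWcond}) forces $u$ to have small mean oscillation on small cylinders. We take the oscillation itself as the small quantity, and determine how small it has to be.

\medskip
\noindent{\bf Notations}: For $z=(x,t)$, put $P_r(z)=B_r(x)\times(t-r^4,t]$ and $P_r=P_r(0)$. For a cylinder $P$, let
$$\|f\|_{M^{p,\lambda}(P)}^p=\sup_{P_r(z)\subset P}r^{\lambda-n-4}\int_{P_r(z)}|f|^p,$$
$$\Theta(u,P)=\sup_{P_r(x,t)\subset P}\ \avint_{P_r(x,t)}\Big|u(y,s)-\avint_{B_r(x)}u(\cdot,s)\Big|\,dy\,ds .$$
Up to a constant, $\Theta$ is bounded both by the parabolic BMO seminorm and by $\sup_t[u(t)]_{\rm BMO}$. We call $N$ {\it homogeneous} if it is an orbit of a closed subgroup of $O(L+1)$. Positive constants $c,C$ depend only on $n$, $N$ and any indicated subscripts, unless stated otherwise.

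\begin{theorem}\label{main}
There exists $\epsilon_0=\epsilon_0(n,N)>0$ with the following property. Let $u\in W^{1,2}_2(P_R(z_0),N)$ be a weak solution of (\ref{flow}) with $\Theta:=\Theta(u,P_R(z_0))\le\epsilon_0$. Assume one of the following:
\begin{itemize}
\item[(a)] for some $q>4$, $\nabla u(t)\in L^q_{\rm loc}$ for a.e. $t$, and $\Theta^3\le\epsilon_0(q-4)$;
\item[(b)] $\Theta\,\|\nabla^2u\|^2_{M^{2,4}(P_R(z_0))}\le\epsilon_0$;
\item[(c)] $N$ is homogeneous;
\item[(d)] $n=4$.
\end{itemize}
Then $u\in C^\infty(P_{R/2}(z_0),N)$, and
\begin{equation}\label{est}
|\nabla^mu|\le C_m\Theta R^{-m}\quad\mbox{in }P_{R/2}(z_0),\quad\forall\ m\ge1 .
\end{equation}
\end{theorem}

In (a), the size of the $L^q$ norm plays no role. In (b), the Morrey norm may be arbitrarily large. The second theorem shows that both conditions have the optimal form.

\begin{theorem}\label{sharp}
Let $n\ge5$. Suppose that $N$ contains a smooth closed plane curve which is not a circle, and whose normal within its plane is everywhere orthogonal to $N$. (Every ellipsoid that is not round has this property.) Then for each small $\epsilon>0$ there is a time-independent weak solution $u\in W^{1,2}_2(P_1,N)$ of (\ref{flow}), discontinuous at $x=0$, such that
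\begin{itemize}
\item[(i)] $\Theta(u,P_1)\le C\epsilon$, and $\|\nabla^2u\|_{M^{p,2p}(P_1)}\le C_p\epsilon$ for $1\le p<2$;
\item[(ii)] $\nabla u\in L^q(P_1)$ and $\nabla^2u\in L^{q/2}(P_1)$ for $q=4+c\epsilon^3$;
\item[(iii)] $\|\nabla^2u\|^2_{M^{2,4}(P_1)}\le C\epsilon^{-1}$ and $\|\nabla u\|^4_{M^{4,4}(P_1)}\le C\epsilon$.
\end{itemize}
\end{theorem}

Thus, for these targets, the largest oscillation that guarantees smoothness is comparable to
$$(q-4)^{1/3}\ \mbox{ in the class }\nabla u\in L^q,\qquad
\Lambda^{-1}\ \mbox{ in the class }\|\nabla^2u\|_{M^{2,4}}^2\le\Lambda,$$
as $q\downarrow4$ and $\Lambda\uparrow\infty$ respectively. The two theorems also decide which Morrey norms give $\epsilon$-regularity for all targets.

\begin{corollary}\label{morrey}
Let $1\le p\le2$, and suppose that $p=2$, or $N$ is homogeneous, or $n=4$. There is $\epsilon>0$ such that every weak solution with $\|\nabla^2u\|_{M^{p,2p}(P_R(z_0))}\le\epsilon$ is smooth in $P_{R/2}(z_0)$, with $|\nabla^mu|\le C_mR^{-m}$. For every $N$ and $q>4$, the same conclusion follows from $\|\nabla u\|_{M^{q,q}(P_R(z_0))}\le\epsilon(n,N,q)$. For $n$ and $N$ as in Theorem \ref{sharp}, the first assertion is false for every $p<2$, and the second is false for $q=4$.
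\end{corollary}

For spheres, this removes the second term of (\ref{HHWcond}) and the restriction $p>\frac32$. For general targets, it answers the question of \cite{HHW}. The energy method of that paper then gives uniqueness.

\begin{corollary}\label{unique}
There is $0<\epsilon_1=\epsilon_1(\Omega,N)\le\epsilon_0$ with the following property. Let $u_1,u_2\in W^{1,2}_2(\Omega\times(0,T],N)$ be weak solutions with $u_1(0)=u_2(0)$ and $u_1(t)-u_2(t)\in W^{2,2}_0(\Omega)$ for a.e. $t$. Suppose that, for some $R_0>0$, both satisfy the hypotheses of Theorem \ref{main}, with $\epsilon_1$ in place of $\epsilon_0$, on every $P_R(z)\subset\Omega\times(0,T]$ with $R\le R_0$. Then $u_1\equiv u_2$.
\end{corollary}

\begin{remark}{\rm
(i) The nonlinearity $\Nb[u]$ has quadratic, cubic and quartic terms. We show that only the quartic term $|\nabla u|^4$ is an obstacle to regularity. Its size relative to the linear part is $\Theta^3$, which explains the exponent in (a). Bochner formulas for the tension field of smooth intrinsic biharmonic maps have been used before, for example in \cite{NU}. The point of Lemma \ref{KB} below is that it absorbs the cubic curvature term, holds for weak solutions, and needs neither smallness nor a choice of gauge.

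(ii) We do not classify all targets for which smallness of $\Theta$ alone suffices when $n\ge5$. Among ellipsoids, they are exactly the round spheres.}
\end{remark}

In \S2 we prove a decay estimate on time slices. Theorem \ref{main} and Corollary \ref{morrey} are derived from it in \S3, and Corollary \ref{unique} in \S4. The examples are constructed in \S5. The appendix, \S6, passes from $\nabla u\in L^8$ to smoothness.

\section{Decay estimate for approximate biharmonic maps}

In this section $v\in W^{2,2}(B_1,N)$ and $g\in L^1(B_1,\R^{L+1})$ satisfy
\begin{equation}\label{ell}
\int\Delta v\cdot\Delta(\Pi(v)\phi)=\int g\cdot\phi,\quad\forall\ \phi\in C_c^\infty(B_1,\R^{L+1}).
\end{equation}
Almost every time slice of a weak solution of (\ref{flow}) satisfies this with $g=-\partial_tu$. Put $V_i=\partial_iv$ and $U=|\nabla v|$. Then $U\in L^4$ by the Gagliardo-Nirenberg inequality. Let
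$$\beta(r)=\inf_{\ell\ {\rm affine}}\ \avint_{B_r}|v-\ell| ,$$
and set $\kappa=0$ if $N$ is homogeneous and $\kappa=1$ otherwise.

\begin{proposition}\label{decay}
For $0<\theta\le\frac1{16}$,
$$\beta(\theta)\le C\theta^{3/2}\beta(1)+C_\theta\Big(\|U\|^2_{L^{7/2}(B_1)}+\int_{B_1}(|g|+\kappa U^4)\Big).$$
\end{proposition}

We fix a standard radial mollifier $\varphi_r$ supported in $\overline{B_r}$, and write $\Gamma$ for the fundamental solution of $-\Delta$. The following absorption lemma (cf. Simon \cite[\S2.8]{S}) will be used several times.

\begin{lemma}\label{absorb}
Let $Q_r(z)$ denote either balls or parabolic cylinders, and let $f\in L^p(Q_1)$, $p\ge1$, $k\ge0$. There is $\delta=\delta(n,k)>0$ such that, if
$$r^k\|f\|_{L^p(Q_{r/4}(z))}\le\delta r^k\|f\|_{L^p(Q_r(z))}+\gamma\quad\mbox{whenever }Q_r(z)\subset Q_1,$$
then $\|f\|_{L^p(Q_{1/2})}\le C_k\gamma$.
\end{lemma}

\pf Let $S$ be the supremum of $r^k\|f\|_{L^p(Q_r(z))}$ over $Q_{2r}(z)\subset Q_1$. Cover such a $Q_r(z)$ by boundedly many $Q_{r/8}(z_j)$ with $Q_r(z_j)\subset Q_{2r}(z)$. This gives $S\le C_k(\delta S+\gamma)$. \endpf

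We first rewrite (\ref{ell}) as an equation for the tension field. Write $\Pi=\Pi(v)$ and $\Delta v=\tau+\nu$, where $\tau=\Pi\Delta v$ and $\nu=A(V_i,V_i)$. Repeated indices are summed, and $A$ is extended to $\R^{L+1}$ by projecting its arguments. Let
$$D_i=\partial_i+\Xi_i,\qquad\Xi_i=\Pi\,\partial_i\Pi-(\partial_i\Pi)\Pi\in W^{1,2}\cap L^4 .$$
The matrices $\Xi_i$ are antisymmetric, $D$ commutes with $\Pi$, and $D$ is the Levi-Civita connection on tangent fields. In particular $D_iV_j=D_jV_i$ and $D_iV_i=\tau$. The curvature is $[D_i,D_j]=[\partial_i\Pi,\partial_j\Pi]$. Hence, by density,
\begin{equation}\label{weitz}
\Big|\int D_i\xi_j\cdot D_j\zeta_i-\int D_j\xi_j\cdot D_i\zeta_i\Big|\le C\int U^2|\xi||\zeta|
\end{equation}
for $\xi_j,\zeta_i\in W^{1,2}\cap L^4$ with $\xi$ compactly supported. The same holds for the induced connection on $\bigwedge^2\R^{L+1}$.

For a tangent field $\xi$ we have $\partial_i\xi=D_i\xi+A(V_i,\xi)$. Differentiating once more gives
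$$\Delta v\cdot\Delta\xi=\tau\cdot D_iD_i\xi+\mathcal K\tau\cdot\xi
+2\nu\cdot A(V_i,D_i\xi)+\nu\cdot(\nabla_{V_i}A)(V_i,\xi),$$
where $\mathcal K\zeta\cdot\xi=A(V_i,V_i)\cdot A(\zeta,\xi)-A(V_i,\zeta)\cdot A(V_i,\xi)$. Thus (\ref{ell}) becomes
\begin{equation}\label{taueq}
D_iD_i\tau+\mathcal K\tau=D_iX_i+f
\end{equation}
in distributions, with
$$|X|\le CU^3,\qquad|DX|\le C(U^2|\nabla^2v|+U^4),\qquad|f|\le|g|+CU^4 .$$
By the Gauss equation,
\begin{equation}\label{gauss}
|\mathcal K\xi\cdot\xi|\le C\sum_i|\xi\wedge V_i|^2,\quad\forall\ \xi\in\R^{L+1}.
\end{equation}

On $B'=B_{15/16}$, let
$$T=\varphi_\varepsilon*\tau,\qquad e=\tau-T,\qquad e'=D_iD_iT+\mathcal KT-D_iX_i-f .$$
We have $D_iD_i\tau=\Delta\tau+2\partial_i(\Xi_i\tau)+(\Xi_i\Xi_i-\partial_i\Xi_i)\tau$. Since $\Xi\in W^{1,2}$ and $\tau\in L^2$, the commutator lemma \cite[Lemma II.1]{DL} gives $\partial_i(\Xi_iT)-\varphi_\varepsilon*\partial_i(\Xi_i\tau)\to0$ in $L^1(B')$. The remaining coefficients lie in $L^2$. Therefore
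\begin{equation}\label{errors}
e\to0\ \mbox{ in }L^2(B'),\qquad e'\to0\ \mbox{ in }L^1(B'),\qquad\mbox{as }\varepsilon\to0 .
\end{equation}

We now combine Kato's inequality \cite{K} for $|\tau|$ with Bochner's formula for $U^2$, through a smoothed maximum $h$ of the two. For $\lambda>0$, set
$$W=U^2+\lambda,\quad m=\max\{|T|,W\},\quad\Phi=\frac Tm,\quad
\omega=\frac{1-|\Phi|^2}2,\quad h=\Phi\cdot T+\omega W,$$
$$Z_i=\Phi\wedge V_i,\qquad G=\big(m|D\Phi|^2+|DZ|^2\big)^{1/2},\qquad\tW=W+|e| .$$
So $h=|T|$ where $|T|\ge W$, and $h=(|T|^2+W^2)/(2W)$ elsewhere. It follows that
\begin{equation}\label{hfacts}
\tfrac12m\le h\le m\le\Phi\cdot\tau+\tW,\qquad
\big|h-|\Delta v|\big|\le C\tW,\qquad U|D\Phi|\le G .
\end{equation}
Since $\sqrt m\,|\nabla\Phi|\le C(\lambda^{-1/2}|\nabla T|+|\nabla^2v|)$, we have $G\in L^2$ and $Z,\ \omega V\in W^{1,2}\cap L^4$. This justifies the integrations by parts below.

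\begin{lemma}\label{KB}
For every nonnegative $\phi\in C^1_c\cap W^{2,2}(B')$,
\begin{equation}\label{KBineq}
c\int G^2\phi-\int h\Delta\phi\le C\int(|g|+|e'|+\tW^2)\phi+C\int U(G+\tW)|\nabla\phi| .
\end{equation}
\end{lemma}

\pf Put $\mathcal R=\int(\phi\tW+|\nabla\phi|U)(G+\tW)$. As a function of $(T,W)$, $h$ is $C^1$ with gradient $(\Phi,\omega)$. Hence $\partial_ih=\Phi\cdot D_iT+\omega\partial_iW$. Since $T=m\Phi$ and $\omega(W-m)=0$, we have a.e.
$$D_i\Phi\cdot D_iT+\nabla\omega\cdot\nabla W=m|D\Phi|^2+\nabla\omega\cdot\nabla(W-m)=m|D\Phi|^2 .$$
Consequently
\begin{equation}\label{ident}
\int\phi\,m|D\Phi|^2-\int h\Delta\phi
=\int D_i(\phi\Phi)\cdot D_iT+\int\nabla(\phi\omega)\cdot\nabla W=I+II .
\end{equation}

For $I$, the definition of $e'$ and (\ref{gauss}) give
$$I=\int\phi\,m\,\mathcal K\Phi\cdot\Phi+\int D_i(\phi\Phi)\cdot X_i-\int\phi\,\Phi\cdot(f+e')
\le C\int\phi\,m|Z|^2+C\mathcal R+\int\phi(|g|+|e'|).$$
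The first term on the right is the cubic one. By (\ref{hfacts}), $\tau=D_iV_i$ and $|Z|\le U$,
$$\int\phi\,m|Z|^2\le-\int D_i(\phi|Z|^2\Phi)\cdot V_i+\int\phi\tW U^2\le C\mathcal R .$$

For $II$, put $\psi=\phi\omega\ge0$. Using $D_iV_j=D_jV_i$ and (\ref{weitz}), we get
$$II=2\int D_i(\psi V_j)\cdot D_jV_i-2\int\psi|DV|^2
\le2\int(\partial_j\psi\,V_j+\psi\tau)\cdot\tau+C\int\phi U^4 .$$
Both $\psi$ and $\nabla\psi$ vanish a.e. on $\{\omega=0\}$, and $|\tau|\le\tW$ elsewhere. Since $|\nabla\omega|\le|D\Phi|$, it follows that $II\le C\mathcal R$.

It remains to control $DZ$. Because $\Phi\wedge T=0$,
$$D_iZ_i=D_i\Phi\wedge V_i+\Phi\wedge e,\qquad
D_iZ_j-D_jZ_i=D_i\Phi\wedge V_j-D_j\Phi\wedge V_i .$$
Moreover $|DZ|^2=D_iZ_j\cdot D_jZ_i+\frac12\sum_{i,j}|D_iZ_j-D_jZ_i|^2$. So (\ref{weitz}), with $\xi=\phi Z$ and $\zeta=Z$, yields
$$\int\phi G^2\le C\int\phi\,m|D\Phi|^2+C\mathcal R .$$
Insert these estimates into (\ref{ident}), and absorb $\int\phi\tW G$ by Young's inequality. \endpf

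The first consequence is a Caccioppoli inequality in $L^1$. Put $\mathcal E=\int_{B_1}(U^2+U^4+|g|)$.

\begin{lemma}\label{cacc}
$\displaystyle\int_{B_{1/2}}|\Delta v|\le C(\beta(1)+\mathcal E)$.
\end{lemma}

\pf Let $\sigma=\int_{B_1}|\Delta v|+\mathcal E$, which we may assume positive. Fix an affine map $\ell$ and $\delta\in(0,1)$, and take $\lambda=\delta\min\{\sigma,1\}$. By (\ref{errors}), we can choose $\varepsilon$ so that $\int_{B'}(|e|+|e|^2+|e'|)\le\delta\sigma$. Then $\int_{B'}(h+\tW^2)\le C\sigma$. Taking for $\phi$ the square of a cut-off function in (\ref{KBineq}), we obtain
\begin{equation}\label{Gbound}
\int_{B_{7/8}}G^2\le C\sigma,\qquad\mbox{and hence}\qquad
\int_{B_{7/8}}|\nabla\Phi|^2\le C\delta^{-1}(1+\sigma).
\end{equation}
Next let $\psi\ge0$ be bounded and supported in $B_{3/4}$. Take $\phi=\eta\,(\Gamma*\psi)$, where $\eta$ is a cut-off function between $B_{3/4}$ and $B_{7/8}$. Since $\|\Gamma*\psi\|_{C^1}\le C\|\psi\|_{L^{2n}}$, (\ref{KBineq}) and (\ref{Gbound}) give
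\begin{equation}\label{unifint}
\int h\psi\le C\sigma\|\psi\|_{L^{2n}} .
\end{equation}

Let $\xi=\eta'\Phi$, where $\eta'$ is a cut-off function between $B_{1/2}$ and $B_{5/8}$. By (\ref{hfacts}),
$$\int_{B_{1/2}}|\Delta v|\le\int\xi\cdot\Delta v+C\delta\sigma+C\mathcal E .$$
If $\sigma\ge\delta^{-2}$, an integration by parts gives
$$\int\xi\cdot\Delta v\le C\int_{B_{5/8}}(U+G+U^2)\le C\sigma^{1/2}+C\mathcal E\le C\delta\sigma+C\mathcal E .$$
If $\sigma<\delta^{-2}$, then $|\xi|\le1$ and $\|\nabla\xi\|_{L^2}\le C\delta^{-3/2}$. So there is $s=s(\delta)<\frac18$ such that $\xi_s=\varphi_s*\xi$ satisfies $\|\xi-\xi_s\|_{L^{2n}}\le\delta$. By (\ref{unifint}) and $|\Delta v|\le Ch+|e|$,
$$\int\xi\cdot\Delta v=\int(\xi-\xi_s)\cdot\Delta v+\int\Delta\xi_s\cdot(v-\ell)
\le C\delta\sigma+C_\delta\int_{B_1}|v-\ell| .$$
Combining the two cases and rescaling, we find for every $B_r(x)\subset B_1$ that
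$$r^2\int_{B_{r/2}(x)}|\Delta v|\le C\delta r^2\int_{B_r(x)}|\Delta v|+C_\delta\Big(\int_{B_1}|v-\ell|+\mathcal E\Big).$$
Lemma \ref{absorb} finishes the proof. \endpf

\noindent{\bf Proof of Proposition \ref{decay}}. {\it Case 1: $\kappa=1$}. For $y\in B_{1/4}$ and $\rho\le\frac14$, the function $\phi=\Gamma*(\varphi_\rho-\varphi_{1/4})(\cdot-y)$ is smooth, nonnegative and supported in $B_{1/2}$. In particular $|\nabla\phi|^2\le C_\rho\phi$, so the term $UG|\nabla\phi|$ in (\ref{KBineq}) can be absorbed. Letting $\varepsilon,\lambda\to0$ and using Lemma \ref{cacc}, we get
$$(\varphi_\rho*|\Delta v|)(y)\le C\int_{B_{1/2}}|\Delta v|+C_\rho\mathcal E\le C\beta(1)+C_\rho\mathcal E .$$
Put $B=\beta(1)+C_\theta\mathcal E$ and $v_\theta=\varphi_\theta*v$. The choices $\rho=\theta$ and $\rho=4\theta$ show that $|\Delta v_\theta|\le CB$ in $B_{1/4}$ and $\avint_{B_{2\theta}}|\Delta v|\le CB$. By interior estimates, $[\nabla v_\theta]_{C^{1/2}(B_{1/8})}\le CB$. Also $v-v_\theta=-(\Gamma-\Gamma*\varphi_\theta)*\Delta v$, and this kernel is supported in $\overline{B_\theta}$ with $L^1$ norm $C\theta^2$. Hence $\avint_{B_\theta}|v-v_\theta|\le C\theta^2B$, and $\beta(\theta)\le C\theta^{3/2}B$.

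\medskip
\noindent{\it Case 2: $\kappa=0$}. We use Noether's conservation laws, as in \cite{H} for harmonic maps and \cite{Sz1,W2} for biharmonic maps into spheres. Let the antisymmetric matrices $\xi_\alpha$ form a basis of the Lie algebra. The vectors $\xi_\alpha y$ span $T_yN$, so there are smooth $\zeta_\alpha:N\to\R^{L+1}$ with $X=(X\cdot\xi_\alpha y)\zeta_\alpha(y)$ for all $X\in T_yN$. Put
$$J_i^\alpha=V_i\cdot\xi_\alpha v,\qquad Y^\alpha=\dv J^\alpha=\Delta v\cdot\xi_\alpha v,\qquad
F^\alpha_i=2\Delta v\cdot\xi_\alpha V_i .$$
By approximation, we may test (\ref{ell}) with $\phi\,\xi_\alpha v$ for scalar $\phi$. This gives
$$\Delta Y^\alpha=\dv F^\alpha+g\cdot\xi_\alpha v,\qquad|F|\le C(U|Y|+U^3).$$
Fix $1<s<\min\{\frac76,\frac n{n-1}\}$. Let $a=\|U\|_{L^{7/2}(B_1)}$ and $y(r)=\|Y\|_{L^{3s/2}(B_r)}$. Interior estimates and the Gagliardo-Nirenberg inequality for $Y=\dv J$ give
$$\|\nabla Y\|_{L^s(B_{3/4})}\le C\big((1+a)y(1)+a^3+\|g\|_{L^1}\big),\qquad
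y(\tfrac12)\le Ca^{1/2}\|\nabla Y\|_{L^s(B_{3/4})}^{1/2}+Ca .$$
(The latter follows from $|Y|\le C(r^{-1}MJ+rM\nabla Y)$ for $r\le\frac14$, where $M$ is the maximal operator on $B_{3/4}$.) Thus $y(\frac12)\le\delta y(1)+C_\delta(a+a^2+a^{1/2}\|g\|_{L^1}^{1/2})$ for every $\delta>0$. After rescaling to subballs, Lemma \ref{absorb} removes the term $\delta y(1)$. Therefore
$$\|F\|_{L^1(B_{1/2})}\le C(a^2+a^3+\|g\|_{L^1}).$$
Let $\bar\zeta_\alpha$ be the mean of $\zeta_\alpha(v)$ over $B_1$. From $\nabla v=\zeta_\alpha(v)J^\alpha$ we obtain
$$\Delta^2v=\bar\zeta_\alpha(\dv F^\alpha+g\cdot\xi_\alpha v)+\Delta\dv\big((\zeta_\alpha(v)-\bar\zeta_\alpha)J^\alpha\big),$$
and $\|(\zeta_\alpha(v)-\bar\zeta_\alpha)J^\alpha\|_{L^1}\le Ca^2$ by the Poincar\'e inequality. The fundamental solution of $\Delta^2$ has locally integrable derivatives up to order three. So on $B_{1/2}$, $v$ differs from a biharmonic function by at most $C(a^2+a^3+\|g\|_{L^1})$ in $L^1$. This proves the estimate if $a\le1$. If $a>1$ it is trivial, because $\beta(\theta)\le C$. \endpf

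\section{$\epsilon$-regularity}

The main step in the proof of Theorem \ref{main} is a gain of integrability.

\begin{proposition}\label{L8}
If $\epsilon_0$ is small enough and $u$ satisfies the hypotheses of Theorem \ref{main} on $P_4$, then $\nabla u\in L^8(P_1)$.
\end{proposition}

\pf We may assume $\Theta>0$. For $z=(x,t)$, let $Q_r(z)=P_r(z)$ in case (b). In the other cases let $Q_r(z)=B_r(x)\times\{t\}$, with $n$-dimensional measure. Let $M$ be the maximal operator of the family $Q_r(z)$. Put $U=|\nabla u|$ and $H=M(\chi_{P_1}\nabla^2u)$. Let $g^*\in L^2$ be the sum of the spatial and the parabolic maximal functions of $\chi_{P_1}\partial_tu$. For $z\in P_1$, define
$$d(z)=\min\{1-|x|,(1+t)^{1/4}\},\qquad
U^*(z)=\sup_{r\le d(z)/2}\Big(\avint_{Q_r(z)}U^{7/2}\Big)^{2/7},$$
and $\beta(z,r)=\inf_\ell\avint_{Q_r(z)}|u-\ell|$, the infimum being over affine functions of $x$.

\medskip
\noindent{\it Claim 1}. There is $\theta=\theta(n,N)\in(0,1)$ such that, for a.e. $z\in P_1$ and all $\rho_*\le r\le d(z)/2$ in $\theta^{\mathbb Z}$,
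\begin{equation}\label{pointwise}
U\le C\Big(\frac\Theta r+r(U^*)^2+r^3g^*+\rho_*H
+\kappa\sum_{\rho\in\theta^{\mathbb Z},\ \rho_*<\rho\le r}\rho^3\avint_{Q_\rho(z)}U^4\Big).
\end{equation}

For any two times $t',t''\in(t-r^4,t]$ we have
\begin{equation}\label{time}
\avint_{B_r(x)}|u(t')-u(t'')|\le r^4\avint_{P_r(z)}|\partial_tu| .
\end{equation}
With the definition of $\Theta$ and the Poincar\'e inequality, this gives, for both families,
\begin{equation}\label{osc}
\inf_{a\in\R^{L+1}}\avint_{Q_r(z)}|u-a|\le\Theta+r^4g^*,\qquad\beta(z,r)\le C(r^2H+r^4g^*).
\end{equation}
Fix $\theta$ so that $C\theta^{1/2}\le\frac12$ in Proposition \ref{decay}. Then
\begin{equation}\label{step}
\frac{\beta(z,\theta\rho)}{\theta\rho}\le\frac12\,\frac{\beta(z,\rho)}\rho
+C\Big(\rho(U^*)^2+\rho^3g^*+\kappa\rho^3\avint_{Q_\rho(z)}U^4\Big).
\end{equation}
For slices this is Proposition \ref{decay}, rescaled. For cylinders, (\ref{time}) bounds $\beta(z,\theta\rho)$ by $C\rho^4g^*$ plus the corresponding quantity on any slice $t'\in(t-\rho^4,t]$. We apply Proposition \ref{decay} on that slice, average over $t'$, and use Jensen's inequality.

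Let $L_\rho$ be the average of $\nabla u$ over $Q_\rho(z)$ with the weight $\varphi_\rho(x-\cdot)$. Then $L_\rho\to\nabla u(z)$ for a.e. $z$. Integration by parts gives $|L_{\theta\rho}-L_\rho|\le C\beta(z,\rho)/\rho$ and $|L_r|\le C(\Theta/r+r^3g^*)$. Summing over the scales, with (\ref{step}) above $\rho_*$ and (\ref{osc}) below, proves the claim.

\medskip
Let $\delta\in(0,1)$ be chosen later, and assume $\epsilon_0\le\delta^2$. Define a positive linear operator by
$$\mathcal T\psi(z)=U(z)^3\sum_{\rho\in\mathcal J(z)}\rho^3\avint_{Q_\rho(z)}\psi,\qquad
\mathcal J(z)=\big\{\rho\in\theta^{\mathbb Z}:\ \rho H>\delta U,\ \ \delta\rho U\le\Theta\big\}$$
on $P_1\cap\{U>0\}$, and by $\mathcal T\psi=0$ elsewhere. Put $w=\chi_{P_1}d\cdot U$.

\medskip
\noindent{\it Claim 2}. We have $w\le Sw+F$ a.e., where, with $C_1$ independent of $\delta$,
$$S\psi=C_1\delta^{1/4}\big(M\psi^{7/2}\big)^{2/7}+C_1\kappa(\mathcal T\psi^4)^{1/4},\qquad
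F=C_1(1+g^*)^{1/4}\chi_{P_1}\in L^8 .$$

We optimize the radii in (\ref{pointwise}), in the manner of Hedberg \cite{He}. We may assume $0<U\le U^*<\infty$ and $H<\infty$ at $z$. Let $r\in\theta^{\mathbb Z}$ be largest with $\delta rU^*\le\Theta$. If $r>d/2$, then $w\le2\Theta/\delta\le2$. Otherwise, let $\rho_*\le r$ be the largest element of $\theta^{\mathbb Z}$ with $\rho_*H\le\delta U$. Then
$$\Theta/r+r(U^*)^2+\rho_*H\le C\delta U^*,\qquad rU\le1,$$
and all radii in the sum in (\ref{pointwise}) belong to $\mathcal J(z)$. Multiply (\ref{pointwise}) by $d^4U^3$, and use $d\ge d(z)/2$ on $Q_{d(z)/2}(z)$. This gives the claim.

\medskip
We now estimate $S$. Put $\|\psi\|_*=\sup_{z,\rho}\rho^4\avint_{Q_\rho(z)}|\psi|$. Summing geometric series, and noting that $U^2\le\delta^{-2}\Theta H$ whenever $\mathcal J(z)\ne\emptyset$, we get
\begin{equation}\label{Tbounds}
\mathcal T\psi\le C\delta^{-3}\Theta^3M\psi,\qquad
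\mathcal T\psi\le C\delta^{-3}\Theta H^2\|\psi\|_* .
\end{equation}
For $4<q\le8$, the norm of $M$ on $L^{q/4}$ is at most $C/(q-4)$. Hence
\begin{equation}\label{SLq}
\|S\psi\|_{L^q}\le C\Big(\delta+\frac{\kappa\,\Theta^3}{\delta^3(q-4)}\Big)^{1/4}\|\psi\|_{L^q}.
\end{equation}
If $\kappa=0$, this also holds for $q=4$, with the second term omitted. Let $\mathcal X$ be the Morrey space with norm $\|\psi^4\|_*^{1/4}$. The maximal inequality in Morrey spaces, $\|(M\psi)^p\|_*\le C_p\||\psi|^p\|_*$ for $p>1$ (see \cite{CF}; the proof for cylinders is the same), gives
\begin{equation}\label{SX}
\|S\psi\|_{\mathcal X}\le C\big(\delta+\delta^{-3}\Theta\|H^2\|_*\big)^{1/4}\|\psi\|_{\mathcal X}.
\end{equation}
When the $Q_r$ are slices, all these norms are taken at a fixed time.

Choose first $\delta$ and then $\epsilon_0$ small. Then $S$ has norm at most $\frac12$ on $L^8$. In cases (a)--(c), it also has norm at most $\frac12$ on a space containing $w$:
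\begin{itemize}
\item in case (a), on $L^{\min\{q,8\}}$;
\item in case (b), on $\mathcal X$, since $\|H^2\|_*\le C\|\nabla^2u\|^2_{M^{2,4}(P_4)}$; here $w\in\mathcal X$ because $\int_{B_\rho}U^4\le C\int_{B_\rho}|\nabla^2u|^2+C\rho^{n-4}$;
\item in case (c), on $L^4$.
\end{itemize}
On nonnegative functions, $S$ is monotone and subadditive. So Claim 2 gives $w\le S^jw+\sum_{i<j}S^iF$ for all $j$. Since $S^jw\to0$ a.e. along a subsequence, we conclude that
\begin{equation}\label{wL8}
\|w\|_{L^8}\le2\|F\|_{L^8}.
\end{equation}

In case (d), $\|\cdot\|_*$ is a multiple of the norm of $L^1(\R^4)$. Fix a time at which $H\in L^2$, $w\in L^4$ and $F\in L^8$. Claim 2 remains true with $\chi_{\{w>k\}}\mathcal T$ and $F+k\chi_{B_1}$ in place of $\mathcal T$ and $F$. In (\ref{SX}), $H^2$ is then replaced by $\chi_{\{w>k\}}H^2$, whose integral is small for large $k$. The preceding argument shows that $w\in L^8$ at this time. The original Claim 2 then gives (\ref{wL8}).

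In the cases involving slices, we finish by integrating the eighth power of (\ref{wL8}) in time. As $d$ vanishes on the parabolic boundary of $P_1$, what we have shown is $\nabla u\in L^8(P_{1/2})$. Applying this after rescaling to $P_2(z)\subset P_4$, for finitely many $z\in\overline{P_1}$, gives $\nabla u\in L^8(P_1)$. \endpf

\noindent{\bf Proof of Theorem \ref{main}}. The hypotheses are scale invariant and pass to subcylinders. For each $z\in P_{R/2}(z_0)$, rescale $P_{R/2}(z)$ to $P_4$. Then apply Proposition \ref{L8}, followed by Proposition \ref{higher} of the appendix. \endpf

\noindent{\bf Proof of Corollary \ref{morrey}}. Let $K\ge1$. Since $u$ is bounded, the mean of $\nabla u(t)$ over a ball of radius $Kr$ is at most $C/(Kr)$. By the Poincar\'e inequality,
$$r\avint_{B_r(x)}|\nabla u(t)|\le\frac CK+C_Kr^2\avint_{B_{Kr}(x)}|\nabla^2u(t)| .$$
Hence $\Theta(u,P_{R/(4K)}(z))\le C/K+C_K\epsilon$ for $z\in P_{R/2}(z_0)$. Choose $K$ large and $\epsilon$ small, and apply case (b), (c) or (d) of Theorem \ref{main}. The second assertion follows from case (a), because $\Theta\le C\|\nabla u\|_{M^{q,q}}$. The last one follows from Theorem \ref{sharp}. \endpf

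\section{Uniqueness of heat flow of biharmonic maps}

\noindent{\bf Proof of Corollary \ref{unique}}. Given (\ref{est}), the argument is that of \cite[\S4]{HHW}. Let $w=u_1-u_2$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$. The vector $\Nb[u_i]$ is normal to $N$ at $u_i$, and the normal component of $w$ there is $O(|w|^2)$. So (\ref{est}) gives
$$|\Nb[u_i]\cdot w|\le C\epsilon_1^2(R_0^{-4}+d^{-4}+t^{-1})|w|^2 .$$
Hardy's inequality on $W^{2,2}_0(\Omega)$ reads $\int(d^{-4}|w|^2+d^{-2}|\nabla w|^2)\le C_\Omega\int|\Delta w|^2$. It allows us to test the difference of the equations with $w$, by cutting off near $\partial\Omega$, and to absorb the term containing $d^{-4}$. For small $\epsilon_1$, the function $y(t)=\int_\Omega|w(t)|^2$ therefore satisfies $y'\le(t^{-1}+R_0^{-4})y$. Since $y(t)\le t\int_0^t\int_\Omega|\partial_tw|^2=o(t)$, it follows that $y\equiv0$. \endpf

\section{Proof of Theorem \ref{sharp}}

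It suffices to treat $n=5$, since we can add variables on which the map does not depend. Parametrize the curve by arclength as $\gamma:\R\to N$. The function $k=|\gamma''|^2$ is periodic and nonconstant. For $u=\gamma(f)$ we have $|\Delta u|^2=(\Delta f)^2+k(f)|\nabla f|^4$. Thus, for smooth $f$, the condition $\Delta^2u\perp\gamma'(f)$ is equivalent to
\begin{equation}\label{scalar}
\Delta^2f=2\dv\big(k(f)|\nabla f|^2\nabla f\big)-\tfrac12k'(f)|\nabla f|^4 .
\end{equation}
By the hypothesis on the curve, it implies $\Delta^2u\perp T_uN$.

We shall solve (\ref{scalar}) outside a Cantor set $K$, by a function resembling the biharmonic potential of a positive charge on $K$. The last term of (\ref{scalar}) will remove a fraction of order $\epsilon^3$ of the charge per generation, on average. This pushes the dimension of $K$ below one by an amount of that order.

Let $0<\eta<1$, and let $b:\R\to[\eta,1]$ be smooth, with the same period as $k$. Both are chosen in Claim 3. We always take $\epsilon$ small in terms of $\eta$ and $b$. Until that choice, $c$ and $C$ are independent of $\eta$, $b$ and $\epsilon$.

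Let $\alpha$ range over the finite words in $\{1,2,3,4\}$, and write $\alpha'\succeq\alpha$ if $\alpha$ is a prefix of $\alpha'$. Let $\mathcal C$ be the set of families $(a_\alpha,g_\alpha)$ such that
$$\eta\epsilon\le a_\alpha\le\epsilon,\qquad1.01^{-1}a_\alpha\le a_{\alpha i}\le1.01\,a_\alpha,$$
and $g_\alpha:\R^5\to\R$ vanishes outside $B_2$ and has Lipschitz constant at most $\epsilon^2$. With the supremum norm on each $g_\alpha$ and the product topology, $\mathcal C$ is compact and convex.

The fundamental solution of $\Delta^2$ in $\R^5$ is $c_5|x|^{-1}$, with $c_5>0$. Let $p_1,\dots,p_4$ be the vectors $\pm e_1,\pm e_2$. Given an element of $\mathcal C$, put $x_\emptyset=0$, $r_\emptyset=1$ and
\begin{equation}\label{balance}
\mu_\alpha=\frac{c_5}{a_\alpha}\int g_\alpha,\qquad x_{\alpha i}=x_\alpha+r_\alpha p_i,\qquad
4a_{\alpha i}r_{\alpha i}=(1-\mu_\alpha)a_\alpha r_\alpha .
\end{equation}
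Since $|\mu_\alpha|\le C\epsilon/\eta$, we have $0.24\le r_{\alpha i}/r_\alpha\le0.26$. Let $\mathcal B_\alpha=\overline{B_{2r_\alpha}(x_\alpha)}$. The four balls $\mathcal B_{\alpha i}$ lie within $1.52\,r_\alpha$ of $x_\alpha$, and are at least $r_\alpha/3$ apart. The set $K=\bigcap_m\bigcup_{|\alpha|=m}\mathcal B_\alpha$ lies in the plane spanned by $e_1,e_2$, and $K\cap\mathcal B_\alpha\subset B_{1.36r_\alpha}(x_\alpha)$. Put $\varrho=\operatorname{dist}(\cdot,K)$, $y_\alpha=x_\alpha+r_\alpha e_5$ and
$$\mathcal A_\alpha=\mathcal B_\alpha\cap\{\varrho\ge r_\alpha/20\},\qquad
\mathcal A_\alpha^+=\mathcal B_\alpha\cap\{x\cdot e_5\ge r_\alpha/5\}\subset\mathcal A_\alpha .$$
Then $y_\alpha,y_{\alpha i}\in\mathcal A_\alpha^+$. Any two points of $\mathcal A_\alpha$ are joined in $\mathcal A_\alpha$ by a path of length at most $Cr_\alpha$: move orthogonally away from the plane, and then along $\partial\mathcal B_\alpha$.

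Fix a cut-off function $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_{1.6}$. Let $\chi_\alpha=\chi((\cdot-x_\alpha)/r_\alpha)$ and $\psi_\alpha=\chi_\alpha-\sum_i\chi_{\alpha i}$. The $\psi_\alpha$ form a locally finite partition of unity on $B_{3/2}\setminus K$. Each $\psi_\alpha$ is supported in $\mathcal A_\alpha$, and equals $1$ on $B_{r_\alpha/4}(y_\alpha)\subset\mathcal A^+_\alpha$.

Finally, let $E$ be smooth and radially nonincreasing, with $E=|x|^{-1}$ for $|x|\ge1$. Define
$$E_\alpha(x)=a_\alpha E\Big(\frac{x-x_\alpha}{r_\alpha}\Big),\qquad
v_\alpha(x)=\big(c_5|\cdot|^{-1}*g_\alpha\big)\Big(\frac{x-x_\alpha}{r_\alpha}\Big),$$
\begin{equation}\label{fdef}
w_\alpha=v_\alpha+\sum_iE_{\alpha i}-E_\alpha,\qquad f=E_\emptyset+\sum_\alpha w_\alpha .
\end{equation}

\medskip
\noindent{\it Claim 1}. For every element of $\mathcal C$, $f\in C^3(B_2\setminus K)$ and
\begin{equation}\label{upper}
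|\nabla^jf|\le Ca_\alpha r_\alpha^{-j}\quad\mbox{on }\mathcal A_\alpha,\quad j=1,2,3 .
\end{equation}
For some element of $\mathcal C$, $f$ is a smooth solution of (\ref{scalar}) in $B_{3/2}\setminus K$.

\smallskip
By (\ref{balance}), the terms of order $|x|^{-1}$ in $w_{\alpha'}$ cancel. Hence
$$|\nabla^jw_{\alpha'}(x)|\le Ca_{\alpha'}r_{\alpha'}^2(r_{\alpha'}+|x-x_{\alpha'}|)^{-2-j},\quad0\le j\le3 .$$
Fix $x\in\mathcal A_\alpha$. Let $\omega$ be the longest common prefix of $\alpha$ and $\alpha'$. We say that $\alpha'$ has type $(l,m)$, where $l=|\alpha|-|\omega|$ and $m=|\alpha'|-|\omega|$. The separation of the balls and the definition of $\mathcal A_\alpha$ give $r_{\alpha'}+|x-x_{\alpha'}|\ge cr_\omega$. There are at most $4^m$ words of type $(l,m)$, so
\begin{equation}\label{types}
\sum_{\alpha'\ {\rm of\ type}\ (l,m)}r_\alpha^j|\nabla^jw_{\alpha'}(x)|
\le Ca_\alpha\,4^m(1.01)^{l+m}(0.26)^{2m+jl}.
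\end{equation}
For $j\ge1$ this is at most $Ca_\alpha3^{-l-m}$. For $j=0$ it is still summable, since $l\le|\alpha|$. Also $r_\alpha^j|\nabla^jE_\emptyset|\le Ca_\alpha3^{-|\alpha|}$ for $j\ge1$. This proves (\ref{upper}).

Define a new family by $a_\alpha'=\epsilon\,b(f(y_\alpha))$ and
\begin{equation}\label{newg}
r_\alpha^{-4}g'_\alpha\Big(\frac{x-x_\alpha}{r_\alpha}\Big)
=2\dv\big(\psi_\alpha k(f)|\nabla f|^2\nabla f\big)-\tfrac12\psi_\alpha k'(f)|\nabla f|^4 .
\end{equation}
By (\ref{upper}), $|f(y_{\alpha i})-f(y_\alpha)|\le C\epsilon$, and $g'_\alpha$ has Lipschitz constant at most $C\epsilon^3$. So we have defined a map from $\mathcal C$ to itself. It is continuous: each $w_{\alpha'}$ depends continuously, in $C^3_{\rm loc}$, on finitely many coordinates, and (\ref{types}) is uniform over $\mathcal C$. By the Schauder-Tychonoff theorem it has a fixed point, which we use from now on.

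The partial sums in (\ref{fdef}) telescope to $\sum_{|\alpha|<m}v_\alpha+\sum_{|\alpha|=m}E_\alpha$, and $\Delta^2E_\alpha$ is supported in $\mathcal B_\alpha$. Hence $\Delta^2f=\sum_\alpha\Delta^2v_\alpha$ outside $K$. Summing (\ref{newg}) gives (\ref{scalar}), and $f$ is smooth by elliptic regularity.

\medskip
\noindent{\it Claim 2}. $-\partial_5f\ge ca_\alpha/r_\alpha$ on $\mathcal A^+_\alpha$.

\smallskip
Fix an integer $J\ge2$, and let $\omega$ be the prefix of $\alpha$ of length $\max\{|\alpha|-J,0\}$. Telescope the terms $w_{\alpha'}$ with $\alpha'\succeq\omega$ and $|\alpha'|<|\alpha|+J$. All other words have $l>J$ or $m\ge J$. By (\ref{types}), on $\mathcal A_\alpha$,
$$\Big|\nabla f-\sum_{\alpha'\succeq\omega,\ |\alpha'|=|\alpha|+J}\nabla E_{\alpha'}\Big|
\le\frac{C3^{-J}a_\alpha+C_J\epsilon^2}{r_\alpha}.$$
Here the first term also accounts for $E_\emptyset-E_\omega$, and the second for the $v_{\alpha'}$. On $\mathcal A_\alpha^+$, each $-\partial_5E_{\alpha'}$ in this sum is nonnegative. If $\alpha'\succeq\alpha$, it is at least $ca_{\alpha'}r_{\alpha'}/r_\alpha^2$. By (\ref{balance}), the sum of $a_{\alpha'}r_{\alpha'}$ over these $4^J$ words is at least $(1-C\epsilon/\eta)^Ja_\alpha r_\alpha$. The claim follows by taking $J$ large and then $\epsilon$ small.

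\medskip
\noindent{\it Claim 3}. For a suitable choice of $\eta$ and $b$,
\begin{equation}\label{radii}
r_{\alpha'}\le C4^{-m}e^{-c\epsilon^3m}r_\alpha\quad\mbox{whenever }\alpha'\succeq\alpha,\ |\alpha'|=|\alpha|+m .
\end{equation}

\smallskip
At the fixed point,
$$\mu_\alpha=-\frac{c_5}{2a_\alpha r_\alpha}\int\psi_\alpha k'(f)|\nabla f|^4,\qquad
ca_\alpha^4r_\alpha\le\int\psi_\alpha|\nabla f|^4\le Ca_\alpha^4r_\alpha ,$$
by (\ref{newg}) and the first two claims. In particular $|\mu_\alpha|\le C\epsilon^3$. Let $\alpha_0,\alpha_1,\dots$ be the prefixes of an infinite word, let $x_\infty\in K$ be the corresponding point, and put $t_j=f(x_\infty+r_{\alpha_j}e_5)$. The segment $x_\infty+[r_{\alpha_{j+1}},r_{\alpha_j}]e_5$ lies in $\mathcal A^+_{\alpha_j}$. Hence
\begin{equation}\label{phase}
ca_{\alpha_j}\le t_{j+1}-t_j\le Ca_{\alpha_j},\qquad|f-t_j|\le C\epsilon\ \mbox{ on }\mathcal A_{\alpha_j}.
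\end{equation}
Since $a_{\alpha_j}=\epsilon\,b(f(y_{\alpha_j}))$, it follows that
$$\mu_{\alpha_j}\ge\epsilon^2\Psi(t_j)(t_{j+1}-t_j)-C_b\epsilon^4,\qquad
\Psi=\big(c\,(k')_--C\,(k')_+\big)b^2 .$$
The constants in $\Psi$ do not depend on $\eta$ or $b$. Take $b=1$ on a fixed closed interval where $k'<0$, and $b=\eta$ wherever $k'\ge0$. For small $\eta$, the integral of $\Psi$ over a period is positive. Fix such $\eta$ and $b$, and let constants depend on them from now on.

By (\ref{phase}), $t_j$ crosses a period in at most $C/\epsilon$ steps. Comparing the Riemann sum of the Lipschitz function $\Psi$ with its integral, we see that the $\mu_{\alpha_j}$ add up to at least $c\epsilon^2$ over these steps. So any $m$ consecutive $\mu_{\alpha_j}$ have sum at least $c\epsilon^3m-C$. Now (\ref{radii}) follows from (\ref{balance}) and $1-\mu\le e^{-\mu}$.

\medskip
We can now finish the proof. By (\ref{radii}), for $0<s<5$,
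$$\int_{\mathcal B_\alpha}\varrho^{-s}\le C\sum_{\alpha'\succeq\alpha}r_{\alpha'}^{5-s}
\le Cr_\alpha^{5-s}\sum_{m\ge0}4^{(s-4)m}e^{-c\epsilon^3(5-s)m}.$$
A ball $B_r(x)\subset B_{3/2}$ either lies in $\{\varrho\ge r\}$, or is contained in some $\mathcal B_\alpha$ with $r_\alpha\le Cr$. Therefore, after decreasing $c$,
\begin{equation}\label{distint}
r^{s-5}\int_{B_r(x)}\varrho^{-s}\le
\begin{cases}C_s,&0<s<4,\\ C\epsilon^{-3},&4\le s\le4+c\epsilon^3 .\end{cases}
\end{equation}
By (\ref{upper}), $u=\gamma(f)$ satisfies $|\nabla u|\le C\epsilon\varrho^{-1}$ and $|\nabla^2u|\le C\epsilon\varrho^{-2}$ outside $K$.

The functions $\zeta_m=\sum_{|\alpha|=m}\chi_\alpha$ equal $1$ near $K$, and
$$\int\big(|\nabla^2\zeta_m|^2+|\nabla\zeta_m|^4\big)\le C\sum_{|\alpha|=m}r_\alpha\to0 .$$
So $(1-\zeta_m)u$ converges in $W^{2,2}$, and $u\in W^{2,2}(B_{3/2},N)$. Likewise $\zeta_m\Pi(u)\phi\to0$ in $W^{2,2}$ for each test function $\phi$. Hence $u$ is weakly biharmonic in all of $B_{3/2}$. The bounds (i)--(iii) follow from (\ref{distint}) and the Poincar\'e inequality.

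Finally, $t_j\to\infty$ by (\ref{phase}). So $u$ runs through the whole curve in every neighborhood of each point of $K$. A translation and a fixed dilation about such a point complete the proof. \endpf

\section{Appendix: Higher order regularity}

Once $\nabla u\in L^8$, the sharp constants no longer matter, and we can use interpolation with a BMO term in the spirit of \cite{AP,Sz2}. We give the details, since $\Theta$ controls the oscillation only on average in time.

\begin{proposition}\label{higher}
There is $\epsilon_2=\epsilon_2(n,N)>0$ such that, if $u\in W^{1,2}_2(P_1,N)$ is a weak solution of (\ref{flow}) with $\nabla u\in L^8(P_1)$ and $\Theta=\Theta(u,P_1)\le\epsilon_2$, then $u\in C^\infty(P_{1/2})$ and $|\nabla^mu|\le C_m\Theta$ in $P_{1/2}$ for all $m\ge1$.
\end{proposition}

\pf Here ``locally'' means on $P_r$ for every $r<1$. Let $U=|\nabla u|$ and $s=\frac54$, and let $M$ be the spatial maximal operator, applied to functions restricted to the cylinder under consideration.

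\medskip
\noindent{\it Claim 1}. $\mathcal D:=|\partial_tu|+|\nabla^4u|\in L^s_{\rm loc}$.

\smallskip
Put $f_1=U^2|\nabla^2u|+U^4+|\partial_tu|\in L^{4/3}$. On a.e. slice, in the notation of \S2, Kato's inequality gives $\Delta(\lambda+|T|^2)^{1/2}\ge-|D_iD_iT|$. By (\ref{taueq}) and (\ref{errors}), $\Delta|\tau|\ge-Cf_1$. Hence $|\tau|\le\varphi_r*|\tau|+Cr^2Mf_1$ a.e. We combine this with Lemma \ref{cacc}, rescaled, and with $U^2\le r^{-1}U+r^2U^4$. The result is that, locally and for all small $r$,
$$|\Delta u|\le C(r^{-1}MU+r^2Mf_1).$$
Optimizing in $r$ bounds $|\Delta u|$ locally by a multiple of $(MU)^{2/3}(Mf_1)^{1/3}+MU\in L^3$. Thus $\nabla^2u\in L^3_{\rm loc}$.

Now (\ref{flow}) has the form $\Delta^2u=\dv F_1+F_0$ with $F_0,F_1\in L^{3/2}_{\rm loc}$. Elliptic estimates on slices give $\nabla^3u\in L^{3/2}_{\rm loc}$. Then
\begin{equation}\label{growth}
|\Nb[u]|\le C(U|\nabla^3u|+|\nabla^2u|^2+U^4)\in L^s_{\rm loc},
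\end{equation}
and the claim follows by using elliptic estimates once more.

\medskip
\noindent{\it Claim 2}. If $P_r(z)\subset P_\rho$ for some $\rho<1$, and $\Theta'=\Theta(u,P_r(z))$, then
$$r\Big(\avint_{P_{r/4}(z)}U^s\Big)^{1/s}\le C\Theta',\qquad
r^4\Big(\avint_{P_{r/4}(z)}|\Nb[u]|^s\Big)^{1/s}\le C\Theta'^2 .$$

Rescale $P_r(z)$ to $P_1$, and assume $\Theta'>0$. Let $\mathcal D^*$ be the sum of the spatial and parabolic maximal functions of $\chi_{P_1}\mathcal D$. Sobolev's representation formula and (\ref{time}) give, a.e. in $P_{1/2}$,
\begin{equation}\label{interp}
|\nabla^ju|\le C(\Theta'\delta^{-j}+\delta^{4-j}\mathcal D^*),\qquad j=1,2,3,\quad0<\delta\le\tfrac12 .
\end{equation}
Taking $\delta=\min\{\frac12,(\Theta'/\mathcal D^*)^{1/4}\}$ and using (\ref{growth}), we get
\begin{equation}\label{Nsmall}
|\Nb[u]|\le C\Theta'(\mathcal D^*+\Theta').
\end{equation}
Write $u=u'+u''$, where $u'$ is the Duhamel integral of $\chi_{P_{1/2}}\Nb[u]$ for $\partial_t+\Delta^2$. We apply the parabolic $L^s$ estimate to $u'$. To $\nabla u''$, which solves the homogeneous equation in $P_{1/2}$, we apply interior estimates. This gives, for any $0<\delta\le\frac12$,
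$$\|\mathcal D\|_{L^s(P_{1/4})}\le C\big\||\Nb[u]|+U\big\|_{L^s(P_{1/2})}
\le C(\Theta'+\delta^3)\|\mathcal D\|_{L^s(P_1)}+C\delta^{-1}\Theta' .$$
The rescaled inequality holds on every subcylinder. For small $\delta$ and $\epsilon_2$, Lemma \ref{absorb} yields $\|\mathcal D\|_{L^s(P_{1/2})}\le C\Theta'$. The claim follows from (\ref{interp}) and (\ref{Nsmall}), rescaled from $P_1$ to $P_{1/2}$.

\medskip
\noindent{\it Claim 3}. $U\le C\Theta$ in $P_{3/4}$.

\smallskip
Decompose $u$ on $P_{r/4}(z)$ as above. By Claim 2, for $\vartheta\le\frac18$,
$$\vartheta r\avint_{P_{\vartheta r}(z)}U\le(C\vartheta+C_\vartheta\epsilon_2)\,\Theta(u,P_r(z)).$$
If $P_\rho(z')\subset P_{\vartheta r/2}(z)$, then $P_{\rho/\vartheta}(z')\subset P_r(z)$. So, choosing first $\vartheta$ and then $\epsilon_2$ small, the Poincar\'e inequality gives
$$\Theta(u,P_{\vartheta r/2}(z))\le(\vartheta/2)^{3/4}\,\Theta(u,P_r(z)).$$
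Iterating this and using Claim 2 again, we find that $\avint_{P_r(z)}|\Nb[u]|\le C\Theta^2r^{-5/2}$ for $z\in P_{7/8}$ and $r\le\frac1{64}$. The gradient of the heat kernel of $\Delta^2$ is bounded by $C(|x|+t^{1/4})^{-n-1}$. Hence a dyadic shell of radius $r$ contributes at most $C\Theta^2r^{1/2}$ to the gradient of the Duhamel integral. These contributions are summable. The homogeneous part is controlled by Claim 2, and Claim 3 follows.

\medskip
Since $\nabla u$ is now bounded, interpolation gives $|\nabla^2u|^3+|\nabla^3u|^{3/2}\le C(1+M\nabla^4u)$ on smaller cylinders. So $|\Nb[u]|\le C(1+M\nabla^4u)^{2/3}$. By the parabolic $L^p$ estimate, $\mathcal D\in L^p$ implies $\mathcal D\in L^{3p/2}$ on a smaller cylinder. After finitely many steps, $u,\dots,\nabla^3u$ are H\"older continuous. Schauder theory then shows that $u$ is smooth in $P_{5/8}$, with uniform bounds on all derivatives. Finally, each $\partial_ju$ solves the linearization of (\ref{flow}), a homogeneous linear parabolic system whose coefficients obey these bounds. Hence $|\nabla^mu|\le C_m\sup_{P_{3/4}}U\le C_m\Theta$ in $P_{1/2}$. \endpf

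\begin{thebibliography}{99}

\bibitem{AP} G. Angelsberg, D. Pumberger, {\em A regularity result for polyharmonic maps with higher integrability}. Ann. Global Anal. Geom. {\bf 35} (2009), 63--81.

\bibitem{CWY} S.-Y. A. Chang, L. Wang, P. Yang, {\em A regularity theory of biharmonic maps}. Comm. Pure Appl. Math. {\bf 52} (1999), 1113--1137.

\bibitem{CF} F. Chiarenza, M. Frasca, {\em Morrey spaces and Hardy-Littlewood maximal function}. Rend. Mat. Appl. {\bf 7} (1987), 273--279.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, {\em Ordinary differential equations, transport theory and Sobolev spaces}. Invent. Math. {\bf 98} (1989), 511--547.

\bibitem{G} A. Gastel, {\em The extrinsic polyharmonic map heat flow in the critical dimension}. Adv. Geom. {\bf 6} (2006), 501--521.

\bibitem{He} L. I. Hedberg, {\em On certain convolution inequalities}. Proc. Amer. Math. Soc. {\bf 36} (1972), 505--510.

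\bibitem{H} F. H\'elein, {\em Regularity of weakly harmonic maps from a surface into a manifold with symmetries}. Manuscripta Math. {\bf 70} (1991), 203--218.

\bibitem{HHW} J. Hineman, T. Huang, C. Y. Wang, {\em Regularity and uniqueness of the heat flow of biharmonic maps}. arXiv:1208.4287.

\bibitem{K} T. Kato, {\em Schr\"odinger operators with singular potentials}. Israel J. Math. {\bf 13} (1972), 135--148.

\bibitem{LR} T. Lamm, T. Rivi\`ere, {\em Conservation laws for fourth order systems in four dimensions}. Comm. Partial Differential Equations {\bf 33} (2008), 245--262.

\bibitem{M} R. Moser, {\em An $\epsilon$-regularity result for generalized harmonic maps into spheres}. Electron. J. Differential Equations {\bf 2003}, no. 1, 1--7.

\bibitem{NU} N. Nakauchi, H. Urakawa, {\em Removable singularities and bubbling of harmonic maps and biharmonic maps}. arXiv:0912.4086.

\bibitem{R} M. Rupflin, {\em Uniqueness for the heat flow for extrinsic polyharmonic maps in the critical dimension}. Comm. Partial Differential Equations {\bf 36} (2011), 1118--1144.

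\bibitem{S} L. Simon, {\em Theorems on Regularity and Singularity of Energy Minimizing Maps}. Birkh\"auser, 1996.

\bibitem{St} M. Struwe, {\em Partial regularity for biharmonic maps, revisited}. Calc. Var. Partial Differential Equations {\bf 33} (2008), 249--262.

\bibitem{Sz1} P. Strzelecki, {\em On biharmonic maps and their generalizations}. Calc. Var. Partial Differential Equations {\bf 18} (2003), 401--432.

\bibitem{Sz2} P. Strzelecki, {\em Gagliardo-Nirenberg inequalities with a BMO term}. Bull. London Math. Soc. {\bf 38} (2006), 294--300.

\bibitem{W1} C. Y. Wang, {\em Stationary biharmonic maps from $\R^m$ into a Riemannian manifold}. Comm. Pure Appl. Math. {\bf 57} (2004), 419--444.

\bibitem{W2} C. Y. Wang, {\em Remarks on biharmonic maps into spheres}. Calc. Var. Partial Differential Equations {\bf 21} (2004), 221--242.

\bibitem{W3} C. Y. Wang, {\em Well-posedness for the heat flow of biharmonic maps with rough initial data}. J. Geom. Anal. {\bf 22} (2012), 223--243.

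\end{thebibliography}
\end{document}
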